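\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}

\newenvironment{proof}{\noindent\emph{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RR}{\textsf{RR}}
\newcommand{\Old}{\mathrm{Old}}
\newcommand{\Long}{\mathrm{Long}}
\newcommand{\eps}{\varepsilon}

\title{Smooth Inequalities and the Speed Threshold of Round Robin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Round Robin (\RR), the policy that shares identical machines equally among the unfinished jobs, when jobs arrive over time. The objective is a norm of the flow times, and \RR{} runs at speed $s$ against an offline optimum of speed $1$. For total flow time, Edmonds proved that every speed above $2$ gives a constant competitive ratio. For the $\ell_k$-norm, the best guarantee we know of is due to Im, Kulkarni and Moseley and needs speed above $2k$. For $k=2$ this leaves the required speed between $3/2$ and $4$.

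Our goal is to find the exact speed. We adapt the smooth inequalities that Cohen, D\"urr and Thang developed for scheduling games, and obtain the following results.

First, for every $k\ge1$ and any number of machines, \RR{} has a constant competitive ratio for the $\ell_k$-norm if and only if $s>1+1/k$. The required speed therefore decreases with $k$. For $1<s\le1+1/k$ and a fixed number of machines, the ratio on $n$ jobs is $n^{1+1/k-s}$ up to logarithmic factors.

Second, we determine the threshold for every symmetric norm. It is $1+\alpha$, where $\alpha\in[0,1]$ is the exponent with which the norm grows when entries are repeated. At any speed above $2$, \RR{} is competitive for all symmetric norms at once, with a single constant.
\end{abstract}

\section{Introduction}

A server that handles requests of unknown length must decide how to divide its capacity among them. The usual answer in operating systems and networks is to give each pending request the same share. This rule is called Round Robin, processor sharing or \textsf{EQUI}. It needs no information about the requests and has no parameter to tune.

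Equal shares make the rule fair at each instant, but users care about how long they stay in the system. The sum of these durations measures efficiency and can hide the starvation of a few jobs. Their maximum measures only starvation. The $\ell_k$-norms lie between the two and are a standard way to ask for both efficiency and fairness~\cite{BP}.

With the same hardware as the optimum, Round Robin can be very bad~\cite{MPT}. The accepted way to evaluate it is \emph{resource augmentation}~\cite{KP}: one asks how much extra speed brings it within a constant factor of the optimum. For the sum, the answer is a factor just above $2$~\cite{Edmonds}. We answer the question for every $\ell_k$-norm and, more generally, for every symmetric norm.

\subsection{Round Robin and Norms of Flow Times}

There are $n$ jobs and $m$ identical machines. Job $j$ has a release time $r_j$ and a size $p_j>0$. Preemption and migration are allowed. A schedule of \emph{speed} $s$ processes each job at rate at most $s$, and all jobs together at rate at most $sm$. A job with completion time $C_j$ is \emph{alive} during $[r_j,C_j)$, and its \emph{flow time} is $C_j-r_j$.

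Let $N(t)$ be the number of jobs alive at time $t$. The policy \RR{} with speed $s$ processes each of them at rate
\[
\rho(t)=s\cdot\min\{1,\;m/N(t)\}.
\]
We write $F=(F_j)_j$ for the flow times of \RR{}, and $F^*=(F^*_j)_j$ for those of an arbitrary schedule of speed $1$, called the \emph{reference schedule}. Note that $F^*_j\ge p_j$. Given a norm, \RR{} is \emph{$c$-competitive at speed $s$} if $\|F\|\le c\|F^*\|$ for every instance and every reference schedule. It is \emph{competitive} if this holds for some $c$ that does not depend on the jobs.

\subsection{Overview \& Contributions}

Cohen, D\"urr and Thang~\cite{CDT} bound the $\ell_k$-norm of completion times at the equilibria of scheduling games, including the game where machines run \textsf{EQUI}. They follow Roughgarden's smoothness argument~\cite{Roughgarden}: the cost is bounded by a multiple of the optimum plus $\mu<1$ times itself. To obtain such a bound they cut the instance at thresholds, so that only powers of cumulative loads remain. The increments of these powers telescope, and the proof reduces to a scalar inequality, which they call a smooth inequality.

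We follow the same plan, although there is no game here. Their thresholds are on job sizes, which suits jobs that are all present at time zero. To handle release times, we put the thresholds on the number of alive jobs.

Here is an informal account for one machine. Take a level $\lambda$ and a maximal interval $J$ on which $N>\lambda$. Let $V$ be the work that a job alive throughout $J$ would receive, and write the total work $s|J|$ as $\lambda V+A$. At most $\lambda$ jobs were alive just before $J$, so at least $A$ units of work go to jobs released in $J$. If the reference schedule keeps up with these jobs, then $A\le|J|$, which means
\[
(s-1)A\le\lambda V .
\]
As $\lambda$ increases, $A$ decreases at rate $V$. Multiplying by $A^{k-1}$ and integrating by parts over $\lambda$ gives a smoothness bound for $\int A^k\,d\lambda$, with
\[
\mu=\frac{1}{k(s-1)}.
\]
So $\mu<1$ exactly when $s>1+1/k$. The jobs with which the reference schedule does not keep up are paid for by a second telescoping sum.

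Our results are as follows.

\begin{enumerate}
\item For every real $k\ge1$ and $0<\delta\le1$, \RR{} at speed $1+1/k+\delta$ is $O(\delta^{-1-1/k})$-competitive for the $\ell_k$-norm. The hidden constant is absolute. At speed $1+1/k$ or less, \RR{} is not competitive. For $1<s\le 1+1/k$ and fixed $m$ we determine the ratio up to logarithmic factors.

\item For every symmetric norm and every $s>1$, \RR{} is competitive if and only if $s>1+\alpha$, where $\alpha$ is the dilation exponent of the norm (Section~\ref{sec:sym}). At speed $2+\delta$ it is $O(\delta^{-2})$-competitive for all symmetric norms simultaneously.
\end{enumerate}

\begin{figure}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
\emph{Objective} & \emph{Speed known to suffice} & \emph{Necessary and sufficient}\\
\hline
$\ell_1$-norm & $s>2$ \cite{Edmonds} & $s>2$ (known)\\
$\ell_2$-norm & $s>4$ \cite{IKMo} & $s>3/2$\\
$\ell_k$-norm & $s>2k$ \cite{IKMo} & $s>1+1/k$\\
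symmetric norm & --- & $s>1+\alpha$\\
\hline
\end{tabular}
\caption{The speed at which \RR{} becomes competitive on identical machines.}
\end{figure}

We do not claim that the dependence on $\delta$ is optimal; for $k=1$, Edmonds obtains $O(1/\delta)$. On one machine, the upper bounds extend to the objective $(\sum_jw_jF_j^k)^{1/k}$ with integer weights, when job $j$ is served at a rate proportional to $w_j$. It suffices to replace $j$ by $w_j$ jobs of size $p_j/w_j$. They do not extend to machines of different speeds, as the appendix shows.

\subsection{Related results}

Motwani, Phillips and Torng~\cite{MPT} initiated the competitive analysis of non-clairvoyant scheduling. Kalyanasundaram and Pruhs~\cite{KP} introduced speed augmentation and showed that a small increase in speed does not make \RR{} competitive for total flow time. Edmonds~\cite{Edmonds} proved that speed $2+\delta$ does, even for jobs with speed-up curves.

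Bansal and Pruhs~\cite{BP} began the study of $\ell_k$-norms of flow time. They showed that on one machine several priority rules are competitive at every speed above $1$, and that \RR{} is not. Policies that are competitive at every speed above $1$ are also known for several machines~\cite{CGKK,FM,EIM}. The closest work to ours is that of Im, Kulkarni and Moseley~\cite{IKMo}. Using dual fitting, they proved that \RR{} on identical machines is $O(k/\eps)$-competitive for the $\ell_k$-norm at speed $2k(1+10\eps)$, while for $k=2$ the known lower bound on the speed is $3/2$. We are not aware of a later improvement. Our lower bounds use the classical instance from this line of work, in which each new job is as large as the remainder of the older ones. The main new part is the matching upper bound.

For norms of \emph{completion} times no extra speed is needed; see~\cite{CDT,MV}. Proportional fairness, which generalizes \RR{} to heterogeneous systems, is studied in~\cite{IKMu,JLZ}.

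Three further ideas come from elsewhere. Lemma~\ref{lem:layers} is a form of the fact that last-in-first-out maximizes convex functions of waiting times~\cite{Vasicek}. Integrating an inequality over the level sets of a function is reminiscent of the proof of Gehring's lemma~\cite{Gehring}. The dilation exponent is the reciprocal of the lower Boyd index, and Section~\ref{sec:sym} uses standard arguments from that theory~\cite{Boyd}.

\subsection{Organization}

Section~\ref{sec:smooth} contains the inequalities, which do not refer to any schedule. Section~\ref{sec:lk} proves a comparison theorem for convex costs, and then the upper and lower bounds for $\ell_k$-norms. Section~\ref{sec:sym} treats symmetric norms. The appendix gives the counterexample for related machines.

\section{Smooth Inequalities}\label{sec:smooth}

Let $\kappa\ge1$. We call $\Phi:[0,\infty)\to[0,\infty)$ \emph{$\kappa$-convex} if $\Phi(y)=\psi(y^\kappa)$ for a convex nondecreasing function $\psi$ with $\psi(0)=0$. The examples we need are $y^k$ for $k\ge\kappa$, and $(y^\kappa-x^\kappa)^+$ for a constant $x\ge0$. Derivatives are taken from the right.

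\begin{lemma}\label{lem:basic}
A $\kappa$-convex function $\Phi$ is convex, nondecreasing and superadditive, and satisfies $y\Phi'(y)\ge\kappa\Phi(y)$. For $c>0$, the function $y\mapsto\Phi(cy)$ is also $\kappa$-convex.
\end{lemma}
\begin{proof}
$\Phi$ is a convex nondecreasing function of a convex nondecreasing function. It vanishes at $0$, so it is superadditive. Convexity and $\psi(0)=0$ give $z\psi'(z)\ge\psi(z)$. Hence $y\Phi'(y)=\kappa y^\kappa\psi'(y^\kappa)\ge\kappa\Phi(y)$. The last claim is immediate.
\end{proof}

The next lemma is our smooth inequality. Both brackets on its right-hand side will telescope.

\begin{lemma}\label{lem:smooth}
Let $\Phi$ be $\kappa$-convex, and let $h\ge1$, $z\ge0$, $0<V\le A$ and $\sigma,\tau,s>0$ satisfy
\[
\sigma A\le\tau(h-1)V+szV .
\]
Then
\[
(\kappa\sigma-\tau)\int_0^1\Phi(A-\theta V)\,d\theta
\le\tau\bigl[(h-1)\Phi(A)-h\Phi(A-V)\bigr]+sz\bigl[\Phi(A)-\Phi(A-V)\bigr].
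\]
\end{lemma}
\begin{proof}
For $\theta\in[0,1]$ the hypothesis implies $\sigma(A-\theta V)\le\bigl(\tau(h-1+\theta)+sz\bigr)V$. Multiply this by $\Phi'(A-\theta V)\ge0$ and put $\varphi(\theta)=\Phi(A-\theta V)$. By Lemma~\ref{lem:basic}, for almost every $\theta$,
\[
\kappa\sigma\,\varphi(\theta)\le-\bigl(\tau(h-1+\theta)+sz\bigr)\varphi'(\theta).
\]
Integrate over $[0,1]$. We have $-\int_0^1\varphi'=\varphi(0)-\varphi(1)$, and by parts
\[
-\int_0^1(h-1+\theta)\varphi'(\theta)\,d\theta=(h-1)\varphi(0)-h\varphi(1)+\int_0^1\varphi(\theta)\,d\theta .
\]
Moving the last integral to the left gives the claim.
\end{proof}

All intervals below are of the form $[t_0,t_1)$. Given a finite family of intervals, let $f(t)$ be the number of them that contain $t$. For an integer $h\ge1$, a \emph{layer of height $h$} of $f$ is a maximal interval on which $f\ge h$. Layers of different heights count as different, even if they are equal as intervals.

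\begin{lemma}\label{lem:layers}
For every finite family $\mathcal I$ of intervals, with counting function $f$, and every $\kappa$-convex $\Phi$,
\[
\sum_{I\in\mathcal I}\Phi(|I|)\le\sum_{J\text{ layer of }f}\Phi(|J|).
\]
\end{lemma}
\begin{proof}
Since $\Phi(y)=\Phi'(0)y+\int_{(0,\infty)}(y-u)^+\,d\Phi'(u)$, it suffices to treat $\Phi(y)=(y-u)^+$ with $u\ge0$. In that case $\Phi(|I|)$ is the measure of the set of $t$ with $[t,t+u]\subseteq I$. For a fixed $t$, the number of members of $\mathcal I$ that contain $[t,t+u]$ is at most the minimum of $f$ on $[t,t+u]$. This minimum equals the number of layers that contain $[t,t+u]$. Integrating over $t$ finishes the proof.
\end{proof}

\section{$\ell_k$-norms of Flow Times}\label{sec:lk}

\paragraph{Periods and layers of \RR.}
A time $t$ is \emph{calm} if $N(t)\le m$, and \emph{congested} otherwise. At a calm time every alive job runs at rate $s$. At a congested time the total rate is $sm$. Let $\mathcal L$ be the set of layers of $N$ of height at least $m+1$, and let $h(J)$ denote the height of $J$. The layers of height exactly $m+1$ are the \emph{congested periods}; they form the set $\mathcal P$. The \emph{children} of a layer $J$ are the layers of height $h(J)+1$ contained in it. This makes $\mathcal L$ a forest whose roots are the congested periods.

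For $J\in\mathcal L$ of height $h$, define
\[
V(J)=\int_J\frac{s}{N(t)}\,dt,\qquad
A(J)=\int_J\frac{s\,(N(t)-h+1)}{N(t)}\,dt .
\]
A job alive throughout $J$ receives $mV(J)$ units of work there. The definitions give $0<V(J)\le A(J)\le s|J|$, and
\begin{equation}\label{eq:AV}
s|J|=(h-1)V(J)+A(J),\qquad A(J)-V(J)=\sum_{J'\text{ child of }J}A(J').
\end{equation}

\paragraph{Dependence on the speed.}
The following fact lets us restrict the range of $s$.

\begin{lemma}\label{lem:mono}
Increasing the speed of \RR{} does not increase any flow time.
\end{lemma}
\begin{proof}
Compare two runs. Between consecutive releases or completions in either run, all rates are constant. Suppose that at the start of such a stretch no job has more remaining work in the faster run. Then the faster run has no more alive jobs, so its rate $\rho$ is at least that of the slower run. The property therefore still holds at the end of the stretch, and the lemma follows by induction.
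\end{proof}

\subsection{Upper bounds on the competitive ratio}

In this subsection we fix $\kappa\ge1$ and $0<\delta\le1$, and set
\[
s=1+\frac1\kappa+\delta,\qquad \eps=\frac\delta4,\qquad \tau=1+\eps,\qquad \sigma=s-\tau .
\]
Since $\sigma=1/\kappa+3\eps$, we have
\begin{equation}\label{eq:params}
\sigma\ge3\eps,\qquad \kappa\sigma-\tau=(3\kappa-1)\eps\ge\frac{\kappa\delta}2,\qquad \tau\le\frac54,\qquad s\le3 .
\end{equation}
The function $\Phi$ is an arbitrary $\kappa$-convex function. Each lemma can thus also be applied to $y\mapsto\Phi(cy)$.

For an interval $J=[t_0,t_1)$, let $W_j(J)$ be the work that \RR{} performs on job $j$ during $J$, and let
\[
\Old(J)=\{j: r_j<t_0<C_j\},\qquad
\Long(J)=\{j: r_j\in J,\ F^*_j>\eps|J|\},
\]
where $C_j$ is the completion time under \RR.

\begin{lemma}\label{lem:capacity}
In any interval $J$, \RR{} performs at most $\tau m|J|$ units of work on jobs outside $\Old(J)\cup\Long(J)$. If $J\in\mathcal L$, then $|\Old(J)|\le h(J)-1$ and
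\begin{equation}\label{eq:capacity}
\sigma m|J|\le\sum_{j\in\Old(J)\cup\Long(J)}W_j(J).
\end{equation}
\end{lemma}
\begin{proof}
Let $J=[t_0,t_1)$. A job outside $\Old(J)\cup\Long(J)$ that receives work in $J$ is released in $J$ and has $F^*_j\le\eps|J|$. The reference schedule processes all these jobs entirely within $[t_0,t_1+\eps|J|)$. Their total size is therefore at most $\tau m|J|$.

Now let $J\in\mathcal L$. The jobs of $\Old(J)$ are alive just before $t_0$, where $N\le h(J)-1$ by maximality of $J$. The total work of \RR{} in $J$ is $sm|J|$, and $s-\tau=\sigma$.
\end{proof}

We first bound the congested periods.

\begin{lemma}\label{lem:periods}
$\displaystyle m\sum_{J\in\mathcal P}\Phi(|J|)\le\frac32\sum_j\Phi(F^*_j/\eps)$.
\end{lemma}
\begin{proof}
If $|\Long(J)|\ge m$, then $m\Phi(|J|)\le\sum_{j\in\Long(J)}\Phi(F^*_j/\eps)$. Distinct periods are disjoint, and so are their sets $\Long(J)$. These periods therefore contribute at most $\sum_j\Phi(F_j^*/\eps)$.

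For any other period, the sum in~(\ref{eq:capacity}) has at most $2m$ terms and is at least $2m\eps|J|$. Pad it with zeros to exactly $2m$ terms. Jensen's inequality gives $2m\Phi(|J|)\le\sum_j\Phi(W_j(J)/\eps)$. Since $\sum_{J\in\mathcal P}W_j(J)\le p_j\le F^*_j$ and $\Phi$ is superadditive, these periods contribute at most $\frac12\sum_j\Phi(F^*_j/\eps)$.
\end{proof}

The next lemma is the smoothness argument. It is where the assumption $s>1+1/\kappa$ is essential.

\begin{lemma}\label{lem:high}
$\displaystyle\sum_{J\in\mathcal L:\,h(J)>2m}\Phi(|J|)\le\frac{20}{\kappa\delta}\sum_j\Phi(2F^*_j/\eps)$.
\end{lemma}
\begin{proof}
Put $\Phi_0(y)=\Phi(2y/s)$ and
\[
\Psi=\sum_{J\in\mathcal L}\int_0^1\Phi_0\bigl(A(J)-\theta V(J)\bigr)\,d\theta,
\qquad
Q=\sum_j\Phi_0(sF^*_j/\eps)=\sum_j\Phi(2F_j^*/\eps).
\]
We bound $\Psi$ from above and then from below.

\smallskip\noindent\emph{Upper bound.}
Consider $J\in\mathcal L$, and abbreviate $h=h(J)$, $A=A(J)$, $V=V(J)$ and $z=|\Long(J)|$. Every job has $W_j(J)\le mV$, so Lemma~\ref{lem:capacity} gives $\sigma|J|\le(h-1+z)V$. Multiply by $s$ and substitute $s|J|=(h-1)V+A$. As $s-\sigma=\tau$, we get
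\[
\sigma A\le\tau(h-1)V+szV .
\]
This is the hypothesis of Lemma~\ref{lem:smooth}. Applying that lemma to $\Phi_0$ and summing over $\mathcal L$ yields
\[
(\kappa\sigma-\tau)\Psi\le\tau S_1+sS_2,
\]
where
\begin{align*}
S_1&=\sum_{J\in\mathcal L}\Bigl[(h(J)-1)\,\Phi_0\bigl(A(J)\bigr)-h(J)\,\Phi_0\bigl(A(J)-V(J)\bigr)\Bigr],\\
S_2&=\sum_j\ \sum_{J\in\mathcal L:\ j\in\Long(J)}\Bigl[\Phi_0\bigl(A(J)\bigr)-\Phi_0\bigl(A(J)-V(J)\bigr)\Bigr].
\end{align*}

Consider $S_1$. By~(\ref{eq:AV}) and superadditivity, $\Phi_0(A(J)-V(J))$ is at least the sum of $\Phi_0(A(J'))$ over the children $J'$ of $J$. A child has $h(J')-1=h(J)$, so the negative term of $J$ cancels the positive terms of its children. Only the positive terms of the roots remain. By Lemma~\ref{lem:periods}, applied to $y\mapsto\Phi_0(sy)$,
\[
S_1\le m\sum_{J\in\mathcal P}\Phi_0\bigl(A(J)\bigr)\le m\sum_{J\in\mathcal P}\Phi_0(s|J|)\le\frac32Q .
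\]

Consider $S_2$, and fix a job $j$. The layers with $j\in\Long(J)$ all contain $r_j$, so they lie on one path of the forest. Call them $J_1,J_2,\dots$ in order of increasing height. By~(\ref{eq:AV}), $A(J_{i+1})\le A(J_i)-V(J_i)$. The inner sum therefore telescopes to at most
\[
\Phi_0\bigl(A(J_1)\bigr)\le\Phi_0(s|J_1|)\le\Phi_0(sF^*_j/\eps).
\]
Hence $S_2\le Q$. Using~(\ref{eq:params}),
\begin{equation}\label{eq:Psi}
\Psi\le\frac{2}{\kappa\delta}\Bigl(\frac{15}8+3\Bigr)Q\le\frac{10}{\kappa\delta}\,Q .
\end{equation}

\smallskip\noindent\emph{Lower bound.}
For real $\lambda\ge m$, let $\mathcal L_\lambda$ be the set of layers of height $\lfloor\lambda\rfloor+1$. These are the maximal intervals on which $N>\lambda$. With $\lambda=h(J)-1+\theta$ we have $A(J)-\theta V(J)=s|J|-\lambda V(J)$, and so
\[
\Psi=\int_m^\infty\sum_{J\in\mathcal L_\lambda}\Phi_0\left(\int_Js\Bigl(1-\frac{\lambda}{N(t)}\Bigr)dt\right)d\lambda .
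\]
Every $J'\in\mathcal L_{2\lambda}$ lies in some $J\in\mathcal L_\lambda$. The inner integrand is nonnegative on $J$, and it is at least $s/2$ on $J'$. By superadditivity and $\Phi_0(s|J'|/2)=\Phi(|J'|)$,
\[
\Psi\ge\int_m^\infty\sum_{J'\in\mathcal L_{2\lambda}}\Phi(|J'|)\,d\lambda=\frac12\sum_{J'\in\mathcal L:\,h(J')>2m}\Phi(|J'|).
\]
Together with~(\ref{eq:Psi}), this proves the lemma.
\end{proof}

A job can stay alive through many congested periods, and the previous lemmas do not bound their combined length. If job $j$ is alive at some calm time, let its \emph{core} $K_j$ be the smallest interval that contains all the calm times at which it is alive. Otherwise let $K_j$ be empty.

\begin{lemma}\label{lem:core}
$\displaystyle\sum_j\Phi(|K_j|)\le2\sum_j\Phi(F^*_j/\eps)$.
\end{lemma}
\begin{proof}
Let $K_j$ be nonempty. The calm times form a union of intervals that are closed on the left. Hence the left endpoint of $K_j$ is calm, and $|\Old(K_j)|\le m$.

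Job $j$ is alive throughout $K_j$, and all alive jobs run at the same rate. So no job receives more than $p_j$ units of work in $K_j$, and the calm times in $K_j$ have measure at most $p_j/s$. The latter shows that the total work of \RR{} in $K_j$ is at least $sm|K_j|-mp_j$. With $z=|\Long(K_j)|$, Lemma~\ref{lem:capacity} gives $sm|K_j|-mp_j\le\tau m|K_j|+(m+z)p_j$, that is,
\[
\sigma|K_j|\le(2+z/m)\,p_j .
\]

If $z\le m$, then $|K_j|\le3p_j/\sigma\le F^*_j/\eps$. These jobs contribute at most $\sum_j\Phi(F_j^*/\eps)$.

If $z>m$, then $\Phi(|K_j|)\le\frac1m\sum_{i\in\Long(K_j)}\Phi(F^*_i/\eps)$. It remains to check that each job $i$ belongs to $\Long(K_j)$ for at most $m$ jobs $j$. All such cores contain $r_i$, so they all contain the latest of their left endpoints. This endpoint is calm, and all the corresponding jobs are alive there. Hence there are at most $m$ of them, and the jobs with $z>m$ also contribute at most $\sum_i\Phi(F_i^*/\eps)$.
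\end{proof}

\begin{theorem}\label{thm:main}
Let $\kappa\ge1$ and $0<\delta\le1$. On any number of identical machines, \RR{} at speed $1+1/\kappa+\delta$ satisfies, for every $\kappa$-convex $\Phi$ and every reference schedule,
\[
\sum_j\Phi(F_j)\le\Bigl(2+\frac7{\kappa\delta}\Bigr)\sum_j\Phi\Bigl(\frac{24}{\delta}F^*_j\Bigr).
\]
\end{theorem}
\begin{proof}
A \emph{piece} of job $j$ is a nonempty intersection of $[r_j,C_j)$ with a congested period. Let $\mathcal I$ be the family of the pieces of all jobs. Its counting function equals $N$ at congested times and $0$ elsewhere. So its layers of height at most $m+1$ are the congested periods, and its higher layers are those of $N$.

For each height up to $2m$, superadditivity bounds the contribution of the layers of that height by $\sum_{J\in\mathcal P}\Phi(|J|)$. Lemmas~\ref{lem:layers}, \ref{lem:periods} and~\ref{lem:high} then give
\[
\sum_{I\in\mathcal I}\Phi(|I|)
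\le2m\sum_{J\in\mathcal P}\Phi(|J|)+\sum_{J\in\mathcal L:\,h(J)>2m}\Phi(|J|)
\le\Bigl(3+\frac{20}{\kappa\delta}\Bigr)\sum_j\Phi(2F^*_j/\eps).
\]

The interval $[r_j,C_j)$ is the disjoint union of $K_j$ and at most two pieces of $j$, one before the core and one after it. If the core is empty, the interval is a single piece. By convexity and Lemma~\ref{lem:core},
\[
\sum_j\Phi(F_j/3)\le\frac13\Bigl(\sum_j\Phi(|K_j|)+\sum_{I\in\mathcal I}\Phi(|I|)\Bigr)
\le\frac13\Bigl(5+\frac{20}{\kappa\delta}\Bigr)\sum_j\Phi(8F^*_j/\delta).
\]
Applying this to $y\mapsto\Phi(3y)$ proves the theorem.
\end{proof}

\begin{theorem}\label{thm:lk}
Let $k\ge1$, and consider the $\ell_k$-norm on any number of identical machines.
\begin{enumerate}
\item[(i)] For $0<\delta\le1$, \RR{} at speed $1+1/k+\delta$ has competitive ratio at most
\[
\frac{24}\delta\Bigl(2+\frac7{k\delta}\Bigr)^{1/k}=O\bigl(\delta^{-1-1/k}\bigr).
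\]
\item[(ii)] For $1<s\le1+1/k$, its ratio on instances with $n\ge2$ jobs is $O\bigl(n^{1+1/k-s}(\log n)^s/(s-1)\bigr)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) is Theorem~\ref{thm:main} with $\kappa=k$ and $\Phi(y)=y^k$.

For (ii), put $\delta=(s-1)/(2+\ln n)$ and $1/\kappa=s-1-\delta$. Then $\kappa>k$, $n^\delta\le e$ and $1/(\kappa\delta)=1+\ln n$. We apply H\"older's inequality, then part (i) with $\kappa$ in place of $k$, and finally $\|F^*\|_\kappa\le\|F^*\|_k$:
\[
\|F\|_k\le n^{1/k-1/\kappa}\|F\|_\kappa\le e\,n^{1+1/k-s}\cdot\frac{24(2+\ln n)}{s-1}\,(9+7\ln n)^{s-1}\,\|F^*\|_k .
\]
\end{proof}

\subsection{Lower bounds on the competitive ratio}

We use the classical instance for \RR{}~\cite{MPT,KP,BP}. We give the calculation because we need it at the threshold itself and for general norms.

\begin{lemma}\label{lem:instance}
Let $1<s\le2$ and $q\ge3$. There are an instance with $q$ jobs on one machine and a reference schedule such that, for \RR{} at speed $s$,
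\[
F_i\ge\tfrac12\,i^{1-s}\quad(1\le i\le q),\qquad\qquad \sum_{i=1}^qF^*_i\le\frac9{s-1}.
\]
If every job is replaced by $m$ copies, then on $m$ machines each copy has these same two flow times.
\end{lemma}
\begin{proof}
Jobs $1,2,3$ have size $1$ and are released at time $0$. For $3\le i<q$, let
\[
r_{i+1}=r_i+p_i,\qquad p_{i+1}=(1-s/i)\,p_i .
\]
By induction, for $i\ge3$ the jobs $1,\dots,i$ are all alive under \RR{} at time $r_i$, each with remaining work $p_i$. All jobs thus finish at the same time. So $F_i\ge ip_i/s$ for $i\ge3$, and $F_1=F_2=F_3\ge3/2$.

For $l\ge3$, Bernoulli's inequality and $s\le2$ give
\[
\Bigl(\frac{l-2}{l-1}\Bigr)^s\le\frac1{1+s/(l-2)}=1-\frac{s}{l-2+s}\le1-\frac sl .
\]
Multiplying over $3\le l<i$ shows $p_i\ge(i-2)^{-s}\ge i^{-s}$. This proves the bound on $F_i$.

The reference schedule runs each job $i\ge3$ during $[r_i,r_i+p_i)$, and runs jobs $1$ and $2$ at the end. Let $P=\sum_{i\ge3}p_i$. The recursion can be written as $(s-1)p_i=(i-1)p_i-ip_{i+1}$, which telescopes to $P\le2/(s-1)$. The total flow time is $P+(P+1)+(P+2)\le9/(s-1)$.

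With $m$ copies of each job on $m$ machines, both $N$ and the capacity are multiplied by $m$, so $\rho$ is unchanged. The reference schedule uses one machine for each copy of the instance.
\end{proof}

\begin{theorem}\label{thm:lower}
Fix $k\ge1$ and $m\ge1$. For the $\ell_k$-norm, the ratio of \RR{} on instances with at most $n$ jobs is $\Omega(n^{1+1/k-s})$ when $1<s<1+1/k$, and $\Omega((\log n)^{1/k})$ when $s=1+1/k$. Consequently, \RR{} is competitive if and only if $s>1+1/k$.
\end{theorem}
\begin{proof}
Take $q=\lfloor n/m\rfloor$ in Lemma~\ref{lem:instance}. Then
\[
\frac{\|F\|_k}{\|F^*\|_k}\ge\frac{s-1}{18}\Bigl(\sum_{i=1}^qi^{-k(s-1)}\Bigr)^{1/k}.
\]
The sum is at least $q^{1-k(s-1)}$, and it is at least $\ln q$ when $k(s-1)=1$. The equivalence follows from these bounds, Theorem~\ref{thm:lk}(i) and Lemma~\ref{lem:mono}.
\end{proof}

\section{Symmetric Norms of Flow Times}\label{sec:sym}

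A norm on finitely supported real sequences is \emph{symmetric} if it is invariant under permutations and sign changes. Such a norm is monotone on nonnegative sequences. Let $x^{(L)}$ be obtained from $x$ by repeating each entry $L$ times, and let
\[
d(L)=\sup_{x\ne0}\frac{\|x^{(L)}\|}{\|x\|},\qquad
\alpha=\inf_{L\ge2}\frac{\log d(L)}{\log L}.
\]
We call $\alpha$ the \emph{dilation exponent} of the norm. The function $d$ is nondecreasing and submultiplicative, and $1\le d(L)\le L$. Hence $0\le\alpha\le1$, and $d(L)=O(L^a)$ for every $a>\alpha$. The $\ell_k$-norm has $\alpha=1/k$.

We write $x_{[i]}$ for the $i$-th largest entry of $x$.

\begin{lemma}\label{lem:major}
Let $\kappa\ge1$, $0<\delta\le1$ and $c=\frac{24}\delta\bigl(2+\frac7{\kappa\delta}\bigr)^{1/\kappa}$. At speed $1+1/\kappa+\delta$, for every $1\le l\le n$,
\[
\sum_{i\le l}F_{[i]}^\kappa\le c^\kappa\sum_{i\le l}(F^*_{[i]})^\kappa .
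\]
\end{lemma}
\begin{proof}
Let $b=24/\delta$, $B=2+7/(\kappa\delta)$, $x=bF^*_{[l]}$ and $\Phi(y)=(y^\kappa-x^\kappa)^+$. By Theorem~\ref{thm:main} and $B\ge1$,
\[
\sum_{i\le l}F_{[i]}^\kappa\le lx^\kappa+\sum_j\Phi(F_j)
\le lx^\kappa+B\sum_{i\le l}\bigl((bF^*_{[i]})^\kappa-x^\kappa\bigr)
\le Bb^\kappa\sum_{i\le l}(F^*_{[i]})^\kappa .
\]
\end{proof}

\begin{theorem}\label{thm:all}
For $0<\delta\le1$, \RR{} at speed $2+\delta$ is $\frac{24}\delta(2+\frac7\delta)$-competitive for every symmetric norm, on any number of identical machines.
\end{theorem}
\begin{proof}
We use Ky Fan's dominance theorem~\cite[Chapter IV]{Bhatia}: if nonnegative vectors satisfy $\sum_{i\le l}x_{[i]}\le\sum_{i\le l}y_{[i]}$ for all $l$, then $\|x\|\le\|y\|$ for every symmetric norm. Lemma~\ref{lem:major} with $\kappa=1$ gives this hypothesis for $x=F$ and $y=cF^*$.
\end{proof}

\begin{theorem}\label{thm:sym}
Fix $m\ge1$, a speed $s>1$ and a symmetric norm with dilation exponent $\alpha$. Then \RR{} is competitive for this norm if and only if $s>1+\alpha$.
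\end{theorem}
\begin{proof}
\emph{Sufficiency.}
For $s>2$, use Theorem~\ref{thm:all} and Lemma~\ref{lem:mono}. For $1+\alpha<s\le2$, choose $a$ and $\kappa$ with $\alpha<a<1/\kappa<s-1$, and apply Lemma~\ref{lem:major} with $\delta=s-1-1/\kappa$.

Fix $l$, and group the indices $i\le l$ by the integer $u\ge0$ for which $l/2^{u+1}<i\le l/2^u$. Group $u$ has at most $l/2^u$ indices, each at least $\lceil l/2^{u+1}\rceil$. Therefore
\[
F_{[l]}\le c\Bigl(\frac1l\sum_{i\le l}(F^*_{[i]})^\kappa\Bigr)^{1/\kappa}
\le c\sum_{u\ge0}2^{-u/\kappa}\,F^*_{[\lceil l/2^{u+1}\rceil]} .
\]
The value $F^*_{[\lceil l/L\rceil]}$ is the $l$-th largest entry of $(F^*)^{(L)}$. By monotonicity and the triangle inequality,
\[
\|F\|\le c\sum_{u\ge0}2^{-u/\kappa}\,d(2^{u+1})\,\|F^*\| .
\]
The series converges, because $d(L)=O(L^a)$ and $a<1/\kappa$.

\smallskip\noindent\emph{Necessity.}
Let $1<s\le1+\alpha$ and put $a=s-1\in(0,1]$. Suppose that \RR{} is $c$-competitive at speed $s$. Write $x\otimes y$ for the sequence of all products $x_iy_{i'}$. For $q\ge3$, let $v=(i^{-a})_{i=1}^q$, and let $g$ be the vector of the $q$ reference flow times in Lemma~\ref{lem:instance}.

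Take a finite sequence $x$ of positive numbers. For each entry $x_l$, take the $m$-machine instance of that lemma and multiply its sizes and release times by $x_l$. Place these instances far enough apart in time that they do not interact. The flow times of \RR{} are then entrywise at least $\frac12(x\otimes v)^{(m)}$, and the reference flow times are $(x\otimes g)^{(m)}$. The triangle inequality bounds the norm of the latter by $m\|g\|_1\|x\|$. Hence
\[
\|x\otimes v\|\le c'\|x\|,\qquad c'=18cm/a,
\]
where $c'$ depends neither on $x$ nor on $q$.

Applying this twice gives $\|x\otimes v\otimes v\|\le c'^2\|x\|$. The number of entries of $v\otimes v$ that are at least $q^{-a}$ is
\[
L=\sum_{i=1}^q\lfloor q/i\rfloor\ge q(\ln q-1).
\]
So $q^{-a}\|x^{(L)}\|\le c'^2\|x\|$ for every $x$, that is, $d(L)\le c'^2q^a$. For large $q$ this is less than $L^a$. Thus $\alpha<a=s-1$, a contradiction.
\end{proof}

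\appendix
\section{Machines of Different Speeds}

On related machines, \RR{} divides the capacity of the $\min\{N(t),m\}$ fastest machines equally among the alive jobs. Speed $s$ means that every machine runs $s$ times faster.

\begin{theorem}
For every $k>1$ and $s\ge1$, the competitive ratio of \RR{} at speed $s$ for the $\ell_k$-norm is unbounded over instances with related machines.
\end{theorem}
\begin{proof}
Let $D\ge2$ be an integer. Take one machine of speed $1$ and $B=\lceil sD^2\rceil$ machines of speed $1/D$. Under \RR{}, a job runs at rate at most $s\cdot\min\{1,\,1/N(t)+1/D\}$. Let $0<\eta\le1$. Release one job of size $1$ at time $0$, and a short job of size $\eta/D$ at every multiple of $\eta/B$ in $[0,D]$.

The reference schedule runs the first job on the fast machine and assigns the short jobs cyclically to the slow machines. Each short job has flow time $\eta$. Hence $\|F^*\|_k^k\le1+(BD/\eta+1)\eta^k$, which is at most $2$ for small $\eta$, because $k>1$.

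Under \RR{}, each short job stays alive for at least $\eta/(sD)$ time units. So $N(t)\ge\lfloor B/(sD)\rfloor\ge D$ for $\eta/(sD)\le t\le D$, and the rate at these times is at most $2s/D$. Before time $\eta/(sD)$ the first job receives at most $\eta/D\le1/2$ units of work. Its flow time is therefore at least $D/(4s)$. Since $D$ is arbitrary, the ratio is unbounded.
\end{proof}

\end{document}
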